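\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Lavrentiev phenomenon in nonlinear elasticity]{The Lavrentiev phenomenon in Nonlinear Elasticity: all exponents, and pure displacement data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stored energy $|F|^p+\gamma(\det F)^{-q}$ with $p$ larger than the dimension~$d$. We prove that an almost everywhere injective deformation of finite energy can cross itself if and only if $d/p+1/q>1$. For $1\le q<p/(p-d)$ this produces an energy gap between $W^{1,p}$ and $W^{1,\infty}$. If $d\ge3$, the gap occurs even in the pure displacement problem, on a smooth topological ball with smooth boundary data. A second mechanism, based on self-contact of the clamped boundary, produces a gap for all $p>d$ and $q>0$.
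\end{abstract}

\maketitle

\section{Introduction}

Let an elastic body fill a bounded open set $\Om\subset\RR^d$ with Lipschitz boundary, and let its position $y_0$ be prescribed on a set $\Gamma\subset\partial\Om$ of positive surface measure. In hyperelasticity \cite{Ba77} one looks for deformations $y\colon\Om\to\RR^d$ which minimize $\int_\Om W(\nabla y)\,dx$. We work with the neo-Hookean density
\begin{equation}\label{W}
W(F):=\begin{cases}|F|^p+\gamma(\det F)^{-q}&\text{if }\det F>0,\\ +\infty&\text{otherwise,}\end{cases}
\qquad p>d,\quad q>0 .
\end{equation}
Deformations belong to $W^{1,p}_+(\Om;\RR^d)$, the set of $W^{1,p}$-maps with $\det\nabla y>0$ a.e. They are required to be a.e.\ injective, in the form of the Ciarlet--Ne\v cas condition \cite{CN}
\begin{equation}\label{CN}\tag{CN}
\int_\Om\det\nabla y\,dx\le|y(\Om)| .
\end{equation}
One speaks of a Lavrentiev phenomenon \cite{La} if the infimum of the energy increases when only more regular deformations are admitted.

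Cavitation causes such a gap \cite{Ba82}. Ball and Mizel \cite{BM} and Ball \cite{Ba02} asked whether a gap can also appear when finite energy implies continuity, as it does for \eqref{W}. Foss, Hrusa and Mizel \cite{Fo,FHM} found planar examples, in which a sector with a pinned tip is compressed into a narrower one. The work closest to ours is that of Almi, Kr\"omer and Molchanova \cite{AKM}. Their body consists of two separate thin plates, clamped at their ends in the shape of a cross. The plates can pass through each other by pinching, unless the deformation is Lipschitz. They state a gap between $W^{1,p}$ and $W^{1,\infty}$ for \eqref{W} when
\[
d=2,\quad 1<q\le\tfrac p{p-2},\qquad\text{or}\qquad d=3,\quad 3<p<4,\quad 2<q<\tfrac p{p-2}.
\]
More recently, Barchiesi, Henao, Mora-Corral and Rodiac \cite{BHMR} obtained a gap with the whole boundary clamped. Their result concerns $p=2<d=3$ and a discontinuous deformation. We know of no earlier example with the whole boundary clamped and $p>d$.

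We prove three theorems.
\begin{itemize}
\item For the plates of \cite{AKM}, and for a connected version of them, we find the exact order of the minimal energy in $W^{1,r}$, for all $d\ge2$, $p>d$, $q>0$ and $r\in[p,\infty]$ (Theorem~\ref{t:plates}). The orders in $W^{1,p}$ and in $W^{1,\infty}$ differ if and only if
\begin{equation}\label{range}
1\le q<\frac p{p-d}.
\end{equation}
\item For $d\ge3$ and the whole range \eqref{range}, there is a gap in the \emph{pure displacement problem} (Theorem~\ref{t:pure}). The domain is smooth and diffeomorphic to a ball, $\Gamma=\partial\Om$, and $y_0$ is a $C^\infty$ diffeomorphism. Here \eqref{CN} holds automatically, so it is not the cause of the gap.
\item For \emph{all} $d\ge2$, $p>d$ and $q>0$, there is a gap between $W^{1,p}$ and $\bigcup_{r>p}W^{1,r}$ (Theorem~\ref{t:all}). It persists among homeomorphisms. In this example the boundary data are Lipschitz, two clamped faces touch, and one point is pinned.
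\end{itemize}

The first two theorems rest on a sharp threshold for topologically stable self-intersection: it is possible if and only if $d/p+1/q>1$. Necessity follows from a duality argument in the deformed configuration, which does not need the openness theorem \cite{MV} used in \cite{AKM}. Related push-forward estimates appear in \cite{KO}. For sufficiency, we crumple the set along which the body crosses itself into a fractal. This is done with iterated helices, in the spirit of \cite{Na,As}; see \cite{DT} for quasiconformal snowflake maps. The pure displacement example also uses a monotone map due to Bing \cite{Bi}, first realized as a Sobolev map by Kangasniemi and Onninen \cite{KO}. The idea of clamping the boundary of a thin neighborhood of the singular set comes from \cite{BHMR}.

It is asked in \cite{AKM} for which energies all a.e.\ injective deformations are limits of homeomorphisms. For \eqref{W} we show that $d/p+1/q\le1$ is necessary, and for $d\ge3$ this is so even with smooth data on all of $\partial\Om$. In the plane the condition is sufficient by \cite{IS}. We do not settle sufficiency for $d\ge3$. Nor do we know whether the pure displacement problem has a gap between $W^{1,p}$ and $W^{1,\infty}$ for $d=2$, or outside \eqref{range}.

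Section~\ref{s:setting} contains the setting and the two tools behind the threshold. The three theorems are proved in Sections~\ref{s:plates}, \ref{s:pure} and~\ref{s:all}.

\section{General setting}\label{s:setting}

As in \cite{AKM}, $|F|$ is the Euclidean norm and $\gamma:=pd^{p/2-1}/q$. Let $W_0:=W-W(\mathrm{Id})$. This function is polyconvex. By the inequality between the arithmetic and geometric means, it is nonnegative and vanishes exactly on $SO(d)$. We set
\[
E(y):=\int_\Om W_0(\nabla y)\,dx,\qquad
\cY:=\{y\in W^{1,p}_+(\Om;\RR^d)\mid \eqref{CN}\text{ holds and }y=y_0\text{ on }\Gamma\}.
\]
Sobolev maps are identified with their continuous representatives on $\overline\Om$. If $E$ is finite somewhere on $\cY$, it attains its minimum there \cite{CN}. The symbols $\lesssim$ and $\approx$ denote inequalities up to constant factors, and $d/\infty:=0$.

Maps $y\in W^{1,p}_+$ send null sets to null sets and satisfy the area formula \cite{FG}. Thus \eqref{CN} says that almost every point has at most one preimage. In this case $y$ is injective outside a null set, $|y(A)|=\int_A\det\nabla y\,dx$ for measurable $A$, and
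\begin{equation}\label{disj}
y(A')\cap\operatorname{int}y(A)=\varnothing\qquad\text{if $A'\subset\Om$ is open and $A\subset\Om\setminus A'$.}
\end{equation}
Indeed, otherwise a nonempty open subset of $A'$ would have an image of positive measure which is covered twice. If $y\in W^{1,p}_+$ agrees on $\partial\Om$ with a diffeomorphism of $\RR^d$, then \eqref{CN} holds, because the number of preimages equals the degree a.e.\ \cite{Ba81}.

Let $y\colon\Om\to\RR^d$ be continuous and $1\le k\le d-1$. A \emph{crossing} of $y$ is a pair of continuous maps $\phi\colon[-1,1]^k\to\Om$ and $\psi\colon[-1,1]^{d-k}\to\Om$ with disjoint images, such that
\[
g(t,t'):=y(\phi(t))-y(\psi(t'))
\]
has no zero on $\partial[-1,1]^d$ and $\deg(g,(-1,1)^d,0)\ne0$. A crossing survives small uniform perturbations of $y$, $\phi$ and $\psi$. In particular, a locally uniform limit of continuous injective maps has no crossing.

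\begin{prop}\label{p:nocross}
Let $d<r\le\infty$ and $d/r+1/q\le1$. If $y\in W^{1,r}_+(\Om;\RR^d)$ satisfies \eqref{CN} and $(\det\nabla y)^{-1}\in L^q(\Om)$, then $y$ has no crossing.
\end{prop}

\begin{proof}
Suppose that $(\phi,\psi)$ is a crossing. We may assume that $\phi$ and $\psi$ are smooth. Let $U,U'$ be the $\rho$-neighborhoods of their images. If $\rho$ and $\delta_0$ are small, then $U,U'\Subset\Om$ are disjoint and the following holds. For all $a,a'\in B_\rho$, and for all smooth $\tilde y$ with $|\tilde y-y|<\delta_0$ on $U\cup U'$, the map
\[
\tilde g(t,t'):=\tilde y(\phi(t)+a)-\tilde y(\psi(t')+a')
\]
satisfies $|\tilde g|>\delta_0$ on $\partial[-1,1]^d$ and has nonzero degree. Let $\eta_\delta$ be a standard mollifier, with $\delta<\delta_0$. The integral formula for the degree and Hadamard's inequality give
\[
1\le\Big|\int\eta_\delta(\tilde g)\det\nabla\tilde g\,dt\,dt'\Big|
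\le C\int\eta_\delta(\tilde g)\,|\nabla\tilde y(\phi(t)+a)|^k\,|\nabla\tilde y(\psi(t')+a')|^{d-k}\,dt\,dt' .
\]
We average over $a$ and $a'$, and then let $\tilde y\to y$ uniformly and in $W^{1,d}(U\cup U')$. With $C$ independent of $\delta$, this yields
\begin{equation}\label{dual}
\begin{aligned}
1&\le C\int_U\int_{U'}\eta_\delta\big(y(x)-y(x')\big)\,|\nabla y(x)|^k\,|\nabla y(x')|^{d-k}\,dx'\,dx\\
&=C\int_{\RR^d}f\,(\eta_\delta*f')\,dz .
\end{aligned}
\end{equation}
Here $J:=\det\nabla y$, the function $f$ equals $(|\nabla y|^k/J)\circ y^{-1}$ on $y(U)$, the function $f'$ equals $(|\nabla y|^{d-k}/J)\circ y^{-1}$ on $y(U')$, and both vanish elsewhere. By \eqref{CN}, $ff'=0$ a.e. Define $b,b'\in(1,\infty)$ by
\[
\frac1b=\frac{k/r+1/q}{1+1/q},\qquad\frac1{b'}=\frac{(d-k)/r+1/q}{1+1/q}.
\]
Since $kb/r+(b-1)/q=1$, H\"older's inequality shows that $\int f^b\,dz=\int_U|\nabla y|^{kb}J^{1-b}\,dx$ is finite. Likewise $f'\in L^{b'}$. The assumption $d/r+1/q\le1$ is equivalent to $1/b+1/b'\le1$. As the supports are bounded, the right-hand side of \eqref{dual} tends to $C\int ff'\,dz=0$ as $\delta\to0$, a contradiction.
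\end{proof}

We now prepare the converse. Write $x=(x',w)$ with $x'\in\RR^{d-2}$ and $w=(x_{d-1},x_d)\in\RR^2\cong\CC$, and set
\[
I:=[-1,1]^{d-2}\times\{0\},\qquad\varrho_s(x):=\min\{1,\dist(x,I)/s\},\qquad Z(\rho):=\{|w|<\rho\}.
\]
The next lemma provides maps which expand \emph{all} directions near $I$ at almost the same rate.

\begin{lem}\label{l:snow}
Let $0<\tau_1<\tau_2<\frac1{d-1}$. There is $C>0$ such that for every $s\in(0,1)$ there are orientation preserving $C^\infty$ diffeomorphisms $\Phi_s^k$ of $\RR^d$, converging uniformly to a map $\Phi_s$, with the following properties.
\begin{enumerate}
\item[(i)] $\Phi_s=\id$ outside $Z(s)$, and $|\Phi_s-\id|\le Cs$.
\item[(ii)] Outside any given neighborhood of $I$, we have $\Phi_s^k=\Phi_s$ for large $k$.
\item[(iii)] On $\RR^d\setminus I$, the singular values of $\nabla\Phi_s$ lie in $[C^{-1}\varrho_s^{-\tau_1},C\varrho_s^{-\tau_2}]$, and $|\nabla\Phi_s^k|\le C\varrho_s^{-\tau_2}$ for all $k$.
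\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: one helix.} In $\RR\times\CC$ consider the curves $c_\lambda(t):=(t,\lambda e^{it})$, $\lambda\ge0$. Their speed is $\ell:=\sqrt{1+\lambda^2}$, and the unit tangent $\mathbf t$ satisfies $|\mathbf t'|\le1$. The formula
\[
N_\lambda(t)w:=\operatorname{Re}(we^{-it})\,(0,e^{it})+\operatorname{Im}(we^{-it})\,\ell^{-1}(-\lambda,ie^{it})
\]
defines an isometry of $\CC$ onto the normal plane, and $|\partial_tN_\lambda w|\le3|w|$. For $|w|\le\frac16$ let
\[
e_\lambda(t,w):=c_\lambda(t)+N_\lambda(t)w .
\]
Then $e_0=\id$. The matrix $\nabla e_\lambda\operatorname{diag}(\ell^{-1},1,1)$ differs from an orthogonal one by at most $\frac12$ in operator norm.

The map $e_\lambda$ is injective. Indeed, if $e_\lambda(t,w)=e_\lambda(\bar t,\bar w)$, then $|t-\bar t|\le|c_\lambda(t)-c_\lambda(\bar t)|\le\frac13$. Since $c_\lambda'(\sigma)\cdot\mathbf t(t)=(1+\lambda^2\cos(\sigma-t))/\ell\ge\frac12$ for $|\sigma-t|\le\frac13$, we get
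\[
\tfrac12|t-\bar t|\le\big|(c_\lambda(\bar t)-c_\lambda(t))\cdot\mathbf t(t)\big|=\big|N_\lambda(\bar t)\bar w\cdot(\mathbf t(t)-\mathbf t(\bar t))\big|\le\tfrac16|t-\bar t| .
\]
Hence $t=\bar t$ and $w=\bar w$.

Thus $\lambda\mapsto e_\lambda$ is an isotopy of embeddings, which commutes with the translation by $2\pi$ in $t$. Cut off its velocity field between the images of $\{|w|=\frac17\}$ and $\{|w|=\frac16\}$. The flow of the resulting periodic field extends $e_\lambda|_{Z(1/7)}$ to a diffeomorphism of $\RR\times\CC$, and is the identity outside $Z(2\ell)$.

Call a diffeomorphism a \emph{tube map} if it is the time-one map of a vector field which is smooth in space, piecewise smooth in time, bounded, has bounded gradient, and vanishes outside $Z(1)$. Compositions of tube maps are tube maps. Rescaling by $2\ell$, we have found for each $\ell>1$ a tube map $H$ of $\RR\times\CC$ such that $\nabla H\operatorname{diag}(\ell^{-1},1,1)$ has singular values in $[\frac12,2]$ on $Z(\mu)$, where $\mu:=1/(14\ell)$.

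\emph{Step 2: all directions.} Put $n:=d-2$. For $1\le j\le n$, let $H_j$ act on the variables $(x_j,w)$ as $\mu^{j-1}H(\cdot/\mu^{j-1})$ and fix the other variables. Let $D_j$ multiply $x_j$ by $\ell$. Then $H_j\circ D_j^{-1}$ preserves $Z(\mu^{j-1})$, and its gradient has singular values in $[\frac12,2]$ on $Z(\mu^j)$. Let $R$ be a tube map with $R(x',w)=(x',\ell w)$ on $Z(1/(2\ell))$; it is obtained by cutting off the field $(0,w\log\ell)$. Since $H_j$ commutes with $D_i$ for $i\ne j$, the tube map $G:=H_1\circ\dots\circ H_n\circ R$ satisfies
\[
G=(H_1\circ D_1^{-1})\circ\dots\circ(H_n\circ D_n^{-1})\circ(D_1\circ\dots\circ D_n\circ R).
\]
On $Z(\mu^n/(2\ell))$ the last factor is multiplication by $\ell$. Hence $\nabla G$ has singular values in $[2^{-n}\ell,2^n\ell]$ there. Fix $\tau\in(\tau_1,\tau_2)$ and set $K:=\ell^{1/\tau}$. As $1/\tau>n+1$, we can take $\ell$ so large that $K\ge3$, $K\ge2\ell\mu^{-n}$, and
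\begin{equation}\label{good}
\text{the singular values of $\nabla G$ lie in $[K^{\tau_1},K^{\tau_2}]$ on $Z(1/K)$.}
\end{equation}

\emph{Step 3: iteration.} Let $X$ be the field generating $G$, and put $B:=1+\sup|X|$, $s_k:=sK^{-k}$, and
\[
C_k:=\{|x'|_\infty<1+3Bs_k,\ |w|<s_k\},\qquad k\ge0 .
\]
Let $G_k$ be the time-one map of $s_k\chi_k(x')X(x/s_k)$. Here the smooth cutoff $\chi_k$ equals $1$ for $|x'|_\infty\le1+2Bs_k$, vanishes for $|x'|_\infty\ge1+3Bs_k$, and satisfies $|\nabla\chi_k|\lesssim1/s_k$. By Gronwall's lemma, $G_k$ is bi-Lipschitz uniformly in $k$ and $s$. It is the identity outside $C_k$, it moves points by at most $Bs_k$, and it equals $s_kG(\cdot/s_k)$ on $C_{k+1}$.

Set $\Phi_s^k:=G_0\circ\dots\circ G_k$. Each $G_j$ preserves $C_j$. So by \eqref{good} and induction, $\nabla\Phi_s^k$ has singular values in $[K^{(k+1)\tau_1},K^{(k+1)\tau_2}]$ on $C_{k+1}$. Outside the convex set $C_{k+1}$ we have $\Phi_s^{k+1}=\Phi_s^k$. Therefore $|\Phi_s^{k+1}-\Phi_s^k|\le BsK^{(k+1)(\tau_2-1)}$, which gives the convergence, (i) and (ii). On $C_k\setminus C_{k+1}$ we have $\varrho_s\approx K^{-k}$, and $\nabla\Phi_s^j=\nabla(\Phi_s^{k-1}\circ G_k)$ for all $j\ge k$, where $\Phi_s^{-1}:=\id$. This proves (iii).
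\end{proof}

Suppose now that $r\in[p,\infty]$ and $d/r+1/q>1$. If $r<\infty$, we choose $0<\tau_1<\tau_2<1/r$ with $q(1-d\tau_1)<1$, and take $\Phi_s$ from Lemma~\ref{l:snow}. If $r=\infty$, then $q<1$ and we take $\Phi_s:=\id$.

\begin{prop}\label{p:comp}
Let $r$ and $\Phi_s$ be as above. Let $u\in W^{1,\infty}_+(\Om;\RR^d)$ be injective outside a null set, with
\[
|u|+|\nabla u|\le L\quad\text{and}\quad\det\nabla u\ge\varrho_s(u)/L\qquad\text{a.e.}
\]
Then $y:=\Phi_s\circ u$ belongs to $W^{1,r}_+(\Om;\RR^d)$ and satisfies \eqref{CN}. Moreover,
\[
\int_AW(\nabla y)\,dx\le C(|A|+s^2)
\]
for all measurable $A\subset\Om$, where $C$ depends only on $d,p,q,r$ and $L$.
\end{prop}

\begin{proof}
The set $u^{-1}(I)$ is null, and $\varrho_s=1$ outside $Z(s)$. For $0\le a<1$, a change of variables gives
\[
\int_A\varrho_s(u)^{-a}\,dx\le|A|+L\int_{Z(s)\cap B_L}\Big(\frac{|w|}s\Big)^{-a-1}dz\le|A|+Cs^2 .
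\]
If $r=\infty$, we use this with $a=q$. If $r<\infty$, Lemma~\ref{l:snow} gives
\[
|\nabla y|\lesssim\varrho_s(u)^{-\tau_2},\qquad\det\nabla y\gtrsim\varrho_s(u)^{1-d\tau_1},
\]
and we take $a=\max\{r\tau_2,\,q(1-d\tau_1)\}<1$. The same estimate bounds $\Phi_s^k\circ u$ in $W^{1,r}$, so $y\in W^{1,r}$. Finally, $\Phi_s$ is injective on $\RR^d\setminus I$, so $y$ is injective outside a null set.
\end{proof}

\section{The Lavrentiev phenomenon for two plates}\label{s:plates}

For $0<s<\frac18$, let $Q$ be the rotation by $\pi/2$ in the $w$-plane, and put
\[
S_1:=(-1,1)^{d-1}\times(-s,s),\qquad S_2:=\xi+QS_1,\qquad\xi:=4e_{d-1}.
\]
The set $\Gamma_s$ consists of the faces $x_{d-1}=\pm1$ of $S_1$ and the faces $x_d=\pm1$ of $S_2$. The datum is $y_0(x):=x$ on $S_1$ and $y_0(x):=x-\xi$ on $S_2$. For $d=2,3$ this is the example of \cite{AKM}.

The plates can be joined by the L-shaped wire
\[
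S_3:=(-\delta,\delta)^{d-2}\times\Big[\big((-\tfrac34-\delta,-\tfrac34)\times(0,\tfrac34+\delta)\big)\cup\big((-\tfrac34-\delta,4)\times(\tfrac34,\tfrac34+\delta)\big)\Big],
\]
where $\delta:=s^2$. On $S_3$ we put $y_0(x):=(x',\vartheta(x_{d-1}),x_d)$. Here $\vartheta(t)=t$ for $t\le-\frac12$, $\vartheta(t)=t-4$ for $t\ge\frac{15}4$, and $\vartheta$ is affine in between. The definitions agree on the overlaps, $|S_3|\lesssim s^2$, and
\begin{equation}\label{wire}
y_0\big(S_3\setminus(S_1\cup S_2)\big)\subset\{z_{d-1}\le-s,\ z_d\ge s\}.
\end{equation}
Let $\Om_s$ be either $S_1\cup S_2$ or the connected Lipschitz domain $S_1\cup S_2\cup S_3$. We write $E_s$ and $\cY_s$ for the corresponding energy and admissible class.

\begin{thm}\label{t:plates}
Let $d\ge2$, $p>d$, $q>0$ and $r\in[p,\infty]$. For $0<s<\frac18$, with constants independent of $s$,
\[
\inf_{y\in W^{1,r}\cap\cY_s}E_s(y)\approx\begin{cases}s^2&\text{if }d/r+1/q>1,\\ s&\text{if }d/r+1/q\le1.\end{cases}
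\]
In particular, if $1\le q<p/(p-d)$ and $s$ is small, then
\[
\min_{y\in\cY_s}E_s(y)<\inf_{y\in W^{1,\infty}\cap\cY_s}E_s(y)<\infty .
\]
\end{thm}

The theorem follows from Proposition~\ref{p:nocross} and the next two propositions.

\begin{prop}\label{p:upper}
There is $y\in W^{1,\infty}\cap\cY_s$ with $E_s(y)\lesssim s$. If $d/r+1/q>1$, there is $y\in W^{1,r}\cap\cY_s$ with $E_s(y)\lesssim s^2$.
\end{prop}

\begin{prop}\label{p:lower}
There is $m>0$, independent of $s$, such that every $y\in\cY_s$ with $E_s(y)\le ms$ has a crossing and satisfies $E_s(y)\gtrsim s^2$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Let $\chi(t):=2$ for $|t|\le\frac14$ and $\chi(t):=0$ for $|t|\ge\frac12$, with $\chi$ affine in between. Put $y(x):=x-\chi(x_{d-1})e_d$ on $S_1$ and $y:=y_0$ elsewhere. The first plate then passes below the second one. In view of \eqref{wire}, $y$ is injective, and clearly $E_s(y)\lesssim s$.

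For the second claim we start from a Lipschitz version of the pinching map of \cite{AKM}:
\[
u(x):=\big(x',\,x_{d-1},\,\min\{1,|x_{d-1}|/s\}\,x_d\big)\ \text{ on }S_1,\qquad u(x):=Qu(Q^T(x-\xi))\ \text{ on }S_2,
\]
and $u:=y_0$ on $S_3$. Apart from the two central cross-sections, $S_1$ is mapped into $\{|z_d|<|z_{d-1}|\}$ and $S_2$ into $\{|z_{d-1}|<|z_d|\}$. Together with \eqref{wire}, this shows that $u$ is injective outside a null set. On $S_1$ we have $\det\nabla u=\min\{1,|x_{d-1}|/s\}$ and $\dist(u,I)\le\sqrt2|x_{d-1}|$, and similarly on $S_2$. So Proposition~\ref{p:comp} applies, with $L$ independent of $s$. The map $y=\Phi_s\circ u$ equals $y_0$ at distance at least $s$ from the central cross-sections. Hence $y\in\cY_s$, and $\nabla y=\mathrm{Id}$ outside a set of measure $\lesssim s^2$. This gives $E_s(y)\lesssim s^2$.
\end{proof}

The lower bound uses two consequences of compactness.

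\begin{lem}\label{l:rigid}
There is $m_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\Pi\subset\RR^d$ be a cube of side $2$ and of dimension $1$ or $d-1$. Let $v\in W^{1,p}(\Pi;\RR^d)$ equal the identity on two opposite faces. Suppose that its tangential gradient is the restriction of a matrix field $F$ with $\int_\Pi W_0(F)\le m_0$. Then $|v-\id|<\frac1{16}$ on $\Pi$.
\item[(ii)] If $v\in W^{1,p}(B_\rho(x);\RR^d)$ and $\int_{B_\rho(x)}W_0(\nabla v)\le m_0\rho^d$, then $v(x)$ is an interior point of $v(B_\rho(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may fix $\Pi$. Consider a sequence with $\int_\Pi W_0(F_j)\to0$. Then $F_j$ is bounded in $L^p$ and $\dist(F_j,SO(d))\to0$ in $L^1$. So a subsequence of $v_j$ converges uniformly to a $1$-Lipschitz map. This map fixes the endpoints of every segment of length $2$ joining the two faces. Hence it is the identity.

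(ii) Let $x=0$, $\rho=1$, $v_j(0)=0$ and $\int W_0(\nabla v_j)\to0$. A subsequence converges weakly in $W^{1,p}$ and uniformly. By polyconvexity, the gradient of the limit lies in $SO(d)$ a.e., so the limit is a rotation by Liouville's theorem \cite{Re}. By degree theory, $v_j(B_1)\supset B_{1/2}$ for large $j$ in the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Take $m:=2^{-d}m_0$. By Fubini's theorem, there is $\sigma\in(-\frac s2,\frac s2)$ such that Lemma~\ref{l:rigid}(i) applies to $y$ on the slice $S_2\cap\{x_{d-1}=4+\sigma\}$, translated by $-\xi$. For
\[
\zeta=(\zeta',\zeta_d)\in P:=(-\tfrac14,\tfrac14)^{d-2}\times(-\tfrac s2,\tfrac s2)
\]
consider the segment $L_\zeta:=\{(\zeta',t,\zeta_d)\mid|t|<1\}\subset S_1$. Since $|P|=2^{2-d}s$, the lemma applies on $L_\zeta$ for all $\zeta$ in a set $P'\subset P$ with $|P'|\ge\frac34|P|$. For $\zeta\in P'$ put
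\[
\phi(t):=(\zeta',t/2,\zeta_d),\qquad\psi(t',t''):=(t'/2,\,4+\sigma,\,t''/2),
\]
where $t,t''\in[-1,1]$ and $t'\in[-1,1]^{d-2}$. The map $y_0\circ\phi-y_0\circ\psi$ is affine and invertible. It vanishes inside the cube and has modulus at least $\frac14$ on its boundary. It differs from $y\circ\phi-y\circ\psi$ by less than $\frac18$. So $(\phi,\psi)$ is a crossing of $y$.

In particular, there is a point $x_\zeta$ in the image of $\phi$ with $y(x_\zeta)\in y(S_2)$. The ball $B_{s/2}(x_\zeta)$ lies in $S_1$. By \eqref{disj} and Lemma~\ref{l:rigid}(ii), its energy is at least $m_0(s/2)^d$. A maximal $s$-separated subset of $P'$ has $\gtrsim|P'|/s^{d-1}\approx s^{2-d}$ elements, and the corresponding balls are disjoint. Hence $E_s(y)\gtrsim s^2$.
\end{proof}

\begin{rem}
Propositions~\ref{p:upper} and~\ref{p:lower} show that Proposition~\ref{p:nocross} is sharp. They also show that if $d/p+1/q>1$ and $s$ is small, then no minimizer is a weak $W^{1,p}$-limit of homeomorphisms. This includes the case $q<1$.
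\end{rem}

\begin{rem}
For $d=2$ and $q=p/(p-2)$, Theorem~\ref{t:plates} gives $\min E_s\approx s$. The bound $o(s)$ in \cite[Section~3]{AKM} therefore does not hold at this endpoint. The competitor proposed there has $(\det\nabla y)^{-q}\approx|x_1|^{-1}\big|\ln|x_1|\big|^{3q}$, which is not integrable. A gap at this value of $q$, for a different body, is provided by Theorem~\ref{t:all}.
\end{rem}

\section{The Lavrentiev phenomenon in the pure displacement problem}\label{s:pure}

In this section $d\ge3$ and $\Gamma=\partial\Om$. The datum $y_0$ will be a diffeomorphism of $\RR^d$, so $\cY$ contains every map of finite energy in $y_0+W^{1,p}_0(\Om;\RR^d)$.

\begin{thm}\label{t:pure}
Let $p>d\ge3$, $q>0$ and $d/p+1/q>1$. For every $M>1$ there are an orientation preserving $C^\infty$ diffeomorphism $y_0$ of $\RR^d$ and a domain $\Om$, the image of a ball under a $C^\infty$ diffeomorphism of $\RR^d$, such that
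\[
\min_{y\in\cY}E(y)\le\frac1M ,
\]
whereas $E(y)\ge M$ for every $y\in\cY$ with one of the following properties:
\begin{enumerate}
\item[(a)] $y\in W^{1,r}(\Om;\RR^d)$ for some $r\in(p,\infty]$ with $d/r+1/q\le1$;
\item[(b)] $y$ is a uniform limit of continuous injective maps on $\overline\Om$ with boundary values $y_0$.
\end{enumerate}
In particular, if $1\le q<p/(p-d)$, then
\[
\min_{y\in\cY}E(y)<\inf_{y\in W^{1,\infty}\cap\cY}E(y)\le E(y_0)<\infty .
\]
\end{thm}

We need a crossing which does not involve the boundary of the body. It is supplied by a quantitative form of Bing's map \cite{Bi}. We shall twice use the disc theorem \cite{Pa}: if $\iota_1,\iota_2$ are smooth embeddings of a closed $d$-ball into $\bS^d$, then $\iota_2=\Theta\circ\iota_1$ for some diffeomorphism $\Theta$ of $\bS^d$.

\begin{prop}\label{p:bing}
For $d\ge3$ there is a Lipschitz map $u\colon\RR^d\to\RR^d$, equal to the identity outside a compact set, with the following properties.
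\begin{enumerate}
\item[(i)] The set $\Sigma:=u^{-1}(I)$ is null, and $u$ is a $C^\infty$ diffeomorphism of $\RR^d\setminus\Sigma$ onto $\RR^d\setminus I$.
\item[(ii)] $\det\nabla u\gtrsim\min\{1,\dist(u,I)\}$ outside $\Sigma$.
\item[(iii)] $u$ has a crossing.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: from the torus to the sphere.} For $\theta\in(-1,1)^2$ let
\[
b(\theta):=\frac1{1-\theta_1^2}+\frac1{1-\theta_2^2},\qquad U(\theta):=b(\theta)\,\theta .
\]
We have $|\nabla b|\lesssim b^2$ and
\[
b+\theta\cdot\nabla b=\sum_{i=1}^2\frac{1+\theta_i^2}{(1-\theta_i^2)^2}\approx b^2 .
\]
Hence $|\nabla U|\lesssim b^2$ and $\det\nabla U=b(b+\theta\cdot\nabla b)\approx b^3$. Also $1+|U|^2\approx b^2$. Along each ray from the origin, $|U|$ increases to infinity, so $U$ is a diffeomorphism onto $\RR^2$. Let $\Psi$ be $U$ followed by the inverse stereographic projection onto $\bS^2\setminus\{\nu\}$, whose conformal factor is $2/(1+|U|^2)$. Then $|\nabla\Psi|\lesssim1$, and the Jacobian of $\Psi$ satisfies
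\[
J_\Psi\approx1/b\approx|\Psi-\nu| .
\]
With $\Psi:=\nu$ on the boundary of the square, $\Psi$ is a Lipschitz map on the torus $(\RR/2\mathbb Z)^2$.

\emph{Step 2: dimension three.} Define a map $h$ from $\bS^3\subset\CC^2$ to $\bS^3\subset\RR\times\RR^3$ by
\[
h\big(e^{i\pi\theta_1}\cos t,\;e^{i\pi\theta_2}\sin t\big):=\big(\cos2t,\;\Psi(\theta)\sin2t\big),\qquad 0\le t\le\tfrac\pi2 .
\]
The two round metrics are $dt^2+\pi^2(\cos^2t\,d\theta_1^2+\sin^2t\,d\theta_2^2)$ and $4\,dt^2+\sin^2(2t)\,g_{\bS^2}$. So $h$ is Lipschitz. Let $A$ be the half circle $\{(\cos2t,\nu\sin2t)\}$. Then $h^{-1}(A)$ is null, and $h$ is a diffeomorphism of its complement onto $\bS^3\setminus A$. There we have
\[
J_h\approx J_\Psi\sin2t\approx|\Psi-\nu|\sin2t\gtrsim\dist(h,A).
\]
Identify the target with $\RR^3\cup\{\infty\}$ by stereographic projection from $(0,-\nu)$. Then $A$ becomes $I=[-1,1]\times\{0\}$.

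Consider the arc and the rectangle
\[
\big\{t=\tfrac\pi4,\ \theta_1=0,\ \tfrac12\le\theta_2\le\tfrac32\big\},\qquad
\big\{\tfrac\pi8\le t\le\tfrac{3\pi}8,\ \tfrac12\le\theta_1\le\tfrac32,\ \theta_2=0\big\}.
\]
They are disjoint. The map $U$ preserves the coordinate axes. So $h$ maps the rectangle homeomorphically onto a neighborhood of $0$ in a plane containing $I$, and it maps the arc homeomorphically onto a neighborhood of $0$ in the line perpendicular to this plane. If $\phi$ and $\psi$ parametrize the arc and the rectangle, then $h\circ\phi-h\circ\psi$ is injective and vanishes at an interior point. Its degree is $\pm1$.

By the disc theorem, the restriction of $h^{-1}$ to $(\RR^3\setminus B_2)\cup\{\infty\}$ extends to a diffeomorphism $\Theta\colon\RR^3\cup\{\infty\}\to\bS^3$. The map $u_3:=h\circ\Theta$ is the identity outside $B_2$. Since $\RR^3\setminus I$ is connected, its Jacobian determinant is positive off $u_3^{-1}(I)$. So $u_3$ satisfies (i) and (ii), and $(\phi_3,\psi_3):=(\Theta^{-1}\circ\phi,\Theta^{-1}\circ\psi)$ is a crossing.

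\emph{Step 3: higher dimensions.} For $(\lambda,x)\in\RR^{d-3}\times\RR^3$ put $\sigma:=1-|\lambda|^2$ and
\[
u(\lambda,x):=\big(\lambda,\;\sigma u_3(x/\sigma)\big)\quad\text{if }|\lambda|<1,\qquad u(\lambda,x):=(\lambda,x)\quad\text{otherwise.}
\]
This map is Lipschitz, because $u_3-\id$ is Lipschitz and has compact support. All points at which $u$ fails to be smooth or injective are mapped into $I$; this includes the points with $|\lambda|=1$ and $x=0$. For $|\lambda|<1$ we have $\det\nabla u=\det\nabla u_3(x/\sigma)$ and $\dist(u,I)\le\dist(u_3(x/\sigma),[-1,1]\times\{0\})$. This gives (i) and (ii). For (iii), take $t\mapsto(0,\phi_3(t))$ and $(\lambda,t')\mapsto(\lambda,\sigma\psi_3(t'))$, with $\lambda$ in a small cube around $0$. The difference of the images can vanish only for $\lambda=0$. Deforming $\sigma$ to $1$ shows that its degree is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pure}]
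Let $u$ be the map of Proposition~\ref{p:bing}, and let $\Phi_s$ be as in Proposition~\ref{p:comp} with $r=p$. By Lemma~\ref{l:snow}(i), we can fix $s$ so small that
\[
v:=\Phi_s\circ u
\]
still has a crossing. Let $B$ be a ball which contains this crossing and $\Sigma$. By Proposition~\ref{p:comp}, $v\in W^{1,p}_+(B;\RR^d)$ and $W(\nabla v)\in L^1(B)$.

Choose smooth bounded convex open sets $N_j\supset I$ which decrease to $I$, and put $\Om_j:=u^{-1}(N_j)$. Then $\Om_j\Subset B$ for large $j$, and $|\Om_j|\to|\Sigma|=0$. The complement of $N_j$ in $\RR^d\cup\{\infty\}$ is a smooth closed ball, on which $u^{-1}$ is a smooth embedding. By the disc theorem, there is a diffeomorphism $u_j$ of $\RR^d$ with $u_j=u$ outside $\Om_j$. Thus $\Om_j=u_j^{-1}(N_j)$ is the image of a ball under a diffeomorphism of $\RR^d$. Take $k$ so large that $\Phi_s^k=\Phi_s$ outside $N_j$, and set
\[
y_{0,j}:=\Phi_s^k\circ u_j .
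\]
This is an orientation preserving diffeomorphism which equals $v$ outside $\Om_j$.

We claim that $(\Om_j,y_{0,j})$ has the required properties for large $j$. The map $v$ is admissible on $\Om_j$, and its energy there tends to $0$. This gives the upper bound.

Suppose that for infinitely many $j$ there is an admissible $y_j$ with energy less than $M$ which satisfies (a) or (b). Extend $y_j$ by $v$ to $B$. The extensions are bounded in $W^{1,p}(B)$ and equal $v$ outside $\Om_j$. Since $p>d$, they converge uniformly to $v$. Hence $y_j$ has a crossing for large $j$.

In case (a), the extension belongs to $W^{1,r}_+(B)$, because it equals the smooth map $y_{0,j}$ outside $\Om_j$. For the same reason it satisfies \eqref{CN} and $(\det\nabla y_j)^{-1}\in L^q(B)$. This contradicts Proposition~\ref{p:nocross}. In case (b), each approximating map sends $\Om_j$ onto the bounded component of $\RR^d\setminus y_{0,j}(\partial\Om_j)$, by invariance of domain and the Jordan--Brouwer theorem. So its extension by $y_{0,j}$ is injective. Then $y_j$ has no crossing, again a contradiction.
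\end{proof}

\begin{rem}
No minimizer $y$ in Theorem~\ref{t:pure} is injective in the open set $\Om$. Indeed, \eqref{disj}, applied to the extension by $y_0$, gives $y(\Om)\subset y_0(\overline\Om)$. If $y$ were injective in $\Om$, it would be open, so it would map $\Om$ into $y_0(\Om)$ and satisfy (b).

If $d-1<q<p/(p-d)$, it follows that no minimizer is even locally Lipschitz in $\Om$. Such a map would have $|\nabla y|^d/\det\nabla y\in L^q_{\rm loc}$. It would be open by \cite{MV}, and hence injective by \eqref{disj}.
\end{rem}

\begin{rem}
The map $u_3$ is monotone, two of its fibers are circles, and its distortion lies in $L^\varkappa_{\rm loc}$ for every $\varkappa<1$. The realization in \cite{KO} reaches $\varkappa<\frac12$. Our map conflicts with the exponent $\frac12$ in the case $n=3$, $k=1$ of Theorem~1.3 in the arXiv version of \cite{KO}. The proof given there commutes the exterior derivative with the pull-back of a weak primitive, and this fails for $h$. To see this, let $0\ne a\in C_c^\infty(0,\frac\pi2)$. The form $\theta_2\,a(t)\,dt$, with $|\theta_2|<1$, jumps across the surface $\{\theta_2=1\}$. Its push-forward is bounded and smooth outside the arc $A$, so the differential of the push-forward has no singular part. No result of \cite{KO} is used here.
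\end{rem}

\section{The Lavrentiev phenomenon for all exponents}\label{s:all}

Outside the range \eqref{range}, crossings do not distinguish $W^{1,p}$ from $W^{1,\infty}$, and we use another mechanism. The tip of an elastic tongue is pinned at a point where two clamped jaws touch. On one side of this point the jaws form a cusp, which is too sharp for maps in $W^{1,r}$ with $r>p$. On the other side they form a chamber, which can only be entered through a narrow door.

Let $d\ge2$. Write $x=(x_1,x'',x_d)$, $\hat x:=(x_1,x'')$ and $x^\perp:=(x'',x_d)$. For $\Lambda\ge5$, the jaws and the tongue are
\begin{align*}
P^\pm&:=(-5,\Lambda)\times(-4,4)^{d-2}\times\{1<\pm x_d<2\},\\
T&:=\{0<x_1<\Lambda,\ |x^\perp|<\tfrac12\min\{x_1,1\}\}.
\end{align*}
If $d=2$, let $\Om:=P^+\cup P^-\cup T$. If $d\ge3$, we attach the block $(\Lambda,\Lambda+1)\times(-5,5)^{d-1}$ along the three end faces, and obtain a connected Lipschitz domain $\Om$. Let
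\[
T':=T\cap\{x_1<2\},\qquad\Gamma:=\partial\Om\setminus\{x\in\partial T\mid0<x_1<2\}.
\]
The set $T'$ is convex, and its tip $0$ belongs to $\Gamma$. Put $\alpha:=1-d/p$, and define $m>1$ and $n$ by
\begin{equation}\label{m}
\alpha(d-1+m)=d\Big(1+\frac1q\Big),\qquad n:=d+m+\frac1q .
\end{equation}
Let $\kappa(t):=t^m\log^n(e/t)$ for $0<t\le1$, with $\kappa:=0$ for $t\le0$ and $\kappa:=1$ for $t\ge1$. For $\eps\in(0,1)$, the half-width of the space between the jaws will be
\[
g(\hat z):=\kappa(z_1)+(1-|\hat z+e_1|)_++\eps(-1-z_1)_+ .
\]
The three terms describe the cusp, the chamber and the door. The function $g$ is Lipschitz uniformly in $\eps$, and $g=\kappa(z_1)$ for $z_1\ge0$. The boundary datum is
\[
y_0(x):=x\pm(g(\hat x)-1)e_d\quad\text{on }\overline{P^\pm},\qquad y_0(x):=x\quad\text{elsewhere.}
\]
It is Lipschitz, and it is the identity for $x_1\ge1$.

\begin{thm}\label{t:all}
Let $d\ge2$, $p>d$ and $q>0$. There is $C_0>0$ such that for every $M>C_0$ one can choose $\Lambda$ and $\eps$ with
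\[
\min_{y\in\cY}E(y)\le C_0<M\le\inf_{r>p}\ \inf_{y\in W^{1,r}\cap\cY}E(y)\le\inf_{y\in W^{1,\infty}\cap\cY}E(y)<\infty .
\]
The same holds, with $\inf$ in place of $\min$, if only maps which are injective in $\Om$ are admitted.
\end{thm}

Again we separate the upper bounds from the lower bound.

\begin{prop}\label{p:all1}
For all $\Lambda$ and $\eps$, the class $\cY$ contains an injective map with energy at most $C_0=C_0(d,p,q)$. It also contains an injective Lipschitz map of finite energy.
\end{prop}

\begin{prop}\label{p:all2}
For every $M>0$ there are $\Lambda$ and $\eps$ such that $E(y)>M$ for all $r>p$ and all $y\in W^{1,r}\cap\cY$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:all1}]
We first push the tongue into the cusp. For $0<t\le1$ let $l(t):=\log(e/t)$ and $\rho(t):=t^\alpha/l(t)$. Then $\rho(1)=1$, $\rho'\approx\rho/t$ and $l(\rho)\approx l$. On $T\cap\{x_1<1\}$ put
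\[
y(x):=\Big(\rho(x_1),\ \frac{\rho(x_1)}{x_1}\,x'',\ \frac{\kappa(\rho(x_1))}{x_1}\,x_d\Big),
\]
and let $y:=y_0$ elsewhere. The image of the tongue lies in $\{|z_d|<g(\hat z)\}$, so $y$ is injective in $\Om$. With $t=x_1$, \eqref{m} gives
\[
|\nabla y|\lesssim\frac\rho t=t^{-d/p}\,l^{-1},\qquad\det\nabla y\approx\frac{\rho^{d-1}\kappa(\rho)}{t^d}\approx t^{d/q}\,l^{1+1/q}.
\]
Hence $W(\nabla y)\lesssim t^{-d}(l^{-p}+l^{-q-1})$, which is integrable against $t^{d-1}\,dt$. On the jaws $W_0(\nabla y_0)$ is bounded, and it vanishes for $x_1>1$. This proves the first claim.

For the second claim we keep $y=y_0$ on $\Om\setminus T'$ and lead $T'$ through the door. Let $U$ be the complement of the closure of $y_0(\Om\setminus T')$. There is a smooth embedded regular arc $c\colon[0,2]\to\RR^d$ with $c((0,2))\subset U$, such that $c(t)=-te_1$ near $0$ and $c(t)=te_1$ on $[\frac32,2]$. We can arrange that it meets the cylinder $\{\frac32\le z_1\le2,\ |z^\perp|\le\frac12\}$ only in this last segment. Indeed, $g>0$ on the negative $z_1$-axis, and the arc follows this axis until it has left the jaws. If $d\ge3$, it comes back between the jaws from the side, at $z_1=\frac54$. If $d=2$, it passes below $y_0(P^-)$, turns around its right end, and returns along $z_2=-\frac34$.

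Choose linear isometries $N(t)\colon\RR^{d-1}\to c'(t)^\perp$, smooth in $t$, with $N(t)x^\perp=(0,x^\perp)$ on $[\frac32,2]$. Let $\mu$ equal a constant $\mu_0>0$ on $[0,\frac74]$ and increase affinely to $\mu(2)=1$. On $T'$ put
\[
y(x):=c(x_1)+\mu(x_1)N(x_1)x^\perp .
\]
Near the tip, the image is a thin cone around the negative $z_1$-axis. For small $\mu_0$ this cone lies in $U$, since $g(\hat z)\ge|z_1|-|z''|$ for $-1<z_1<0$. By the tubular neighborhood theorem, for small $\mu_0$ the map $y$ embeds $T'$ into $U$, and its Jacobian determinant is bounded away from zero and positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:all2}]
Suppose that $y\in W^{1,r}\cap\cY$ with $p<r<\infty$ and $E(y)\le M$. We reach a contradiction by choosing $\Lambda$ and $\eps$ in terms of $d,p,q$ and $M$ only.

\emph{Step 1: the jaws are impenetrable.} We have $y=y_0$ on $\partial P^\pm$, except on the end faces $x_1=\Lambda$ when $d\ge3$. Morrey's inequality on $P^\pm\cap\{x_1>\Lambda-1\}$ gives $|y-\id|\le C(1+M)^{1/p}$ on these faces, with $C$ independent of $\Lambda$. We fix $\Lambda:=5+C(1+M)^{1/p}$. On $\partial P^\pm$, the linear homotopy from $y$ to $y_0$ then avoids the open set
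\[
O:=y_0(P^+\cup P^-)\cap\{z_1<3\}.
\]
By degree theory, $O\subset y(P^+\cup P^-)$. So \eqref{disj} and continuity give $y(\overline{T'})\cap O=\varnothing$. Let
\[
K:=\{z\mid|\hat z+e_1|<3,\ |z_d|<g(\hat z)+\tfrac12\},
\]
and let $V$ be the connected component of $\overline{T'}\cap y^{-1}(K)$ which contains $0$. Then $|y_d|\le g(\hat y)$ on $\overline V$.

\emph{Step 2: the cusp is inaccessible.} For $x\in\overline{T'}$ and $0<\delta\le1$, let $A:=T'\cap B_\delta(x)$. Then $|A|\gtrsim\delta^d$, and H\"older's inequality yields
\begin{equation}\label{vol}
|y(A)|=\int_A\det\nabla y\,dx\ge|A|^{1+1/q}\Big(\int_A(\det\nabla y)^{-q}\,dx\Big)^{-1/q}\ge c_M\,\delta^{d(1+1/q)} .
\end{equation}
Suppose that $x\in V$ and that $\lambda:=y_1(x)$ is positive and small. The map $y$ is H\"older continuous on $T'$ with exponent $\beta:=1-d/r>\alpha$. So $y(A)\subset B_{\lambda/2}(y(x))$ for $\delta=c\lambda^{1/\beta}$, where $c>0$ depends on $y$. By Step~1, $y(A)$ also lies in $\{|z_d|\le\kappa(z_1)\}$. With \eqref{vol} and \eqref{m}, and with constants depending on $y$, we obtain
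\[
\lambda^{(d-1+m)\alpha/\beta}\lesssim|y(A)|\lesssim\lambda^{d-1+m}\log^n(e/\lambda).
\]
This is impossible for small $\lambda$. Thus $y_1$ omits an interval $(0,\lambda_0)$ on $V$. Since $V$ is connected and $y(0)=0$, we conclude that $y_1\le0$ on $V$.

\emph{Step 3: the door is expensive.} The points of $\partial T$ with $x_1=2$ are clamped outside $K$. So the relatively open set $V$ has a relative boundary point in $\overline{T'}$. This point is mapped to $\partial K$, and by Step~1 it satisfies $|\hat y+e_1|=3$. At the tip we have $|\hat y+e_1|=1$. Hence there is $x\in V$ with $|\hat y(x)+e_1|=2$.

A ball around $y(x)$, of radius independent of $\eps$, lies in $K\cap\{|\hat z+e_1|>1\}$. By Morrey's inequality in $W^{1,p}(T')$, there is $\delta>0$, depending only on $d,p,q$ and $M$, such that $y$ maps $A=T'\cap B_\delta(x)$ into this ball. Since $A\cup\{x\}$ is connected, $A\subset V$. So on $A$ we have $y_1\le0$ and $|\hat y+e_1|>1$, and therefore $|y_d|\le g(\hat y)\le3\eps$. Thus $|y(A)|\lesssim\eps$, which contradicts \eqref{vol} if $\eps$ is small enough.
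\end{proof}

\begin{rem}
In Theorem~\ref{t:all}, no minimizer has a gradient in $L^r$ for any $r>p$. The proof uses the pinned tip and the contact of the jaws in an essential way. For $d=2$ the body is disconnected, as in \cite{AKM}. We obtain a connected planar example with a gap between $W^{1,p}$ and $W^{1,\infty}$ only in the range \eqref{range}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKM} S.~Almi, S.~Kr\"omer, and A.~Molchanova. A new example for the Lavrentiev phenomenon in nonlinear elasticity. \emph{Z. Angew. Math. Phys.}, 75:Paper 2, 2024. arXiv:2309.08288.

\bibitem{As} P.~Assouad. Plongements lipschitziens dans $\RR^n$. \emph{Bull. Soc. Math. France}, 111:429--448, 1983.

\bibitem{Ba77} J.~M. Ball. Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Rational Mech. Anal.}, 63:337--403, 1977.

\bibitem{Ba81} J.~M. Ball. Global invertibility of Sobolev functions and the interpenetration of matter. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 88:315--328, 1981.

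\bibitem{Ba82} J.~M. Ball. Discontinuous equilibrium solutions and cavitation in nonlinear elasticity. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 306:557--611, 1982.

\bibitem{Ba02} J.~M. Ball. Some open problems in elasticity. In \emph{Geometry, mechanics, and dynamics}, pages 3--59. Springer, New York, 2002.

\bibitem{BM} J.~M. Ball and V.~J. Mizel. One-dimensional variational problems whose minimizers do not satisfy the Euler--Lagrange equation. \emph{Arch. Rational Mech. Anal.}, 90:325--388, 1985.

\bibitem{BHMR} M.~Barchiesi, D.~Henao, C.~Mora-Corral, and R.~Rodiac. A Lavrentiev phenomenon in the neo-Hookean model. arXiv:2603.22873, 2026.

\bibitem{Bi} R.~H. Bing. Decompositions of $E^3$. In \emph{Topology of 3-manifolds and related topics}, pages 5--21. Prentice-Hall, 1962.

\bibitem{CN} P.~G. Ciarlet and J.~Ne\v cas. Injectivity and self-contact in nonlinear elasticity. \emph{Arch. Rational Mech. Anal.}, 97:171--188, 1987.

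\bibitem{DT} G.~David and T.~Toro. Reifenberg flat metric spaces, snowballs, and embeddings. \emph{Math. Ann.}, 315:641--710, 1999.

\bibitem{FG} I.~Fonseca and W.~Gangbo. \emph{Degree theory in analysis and applications}. Oxford University Press, 1995.

\bibitem{Fo} M.~Foss. Examples of the Lavrentiev phenomenon with continuous Sobolev exponent dependence. \emph{J. Convex Anal.}, 10:445--464, 2003.

\bibitem{FHM} M.~Foss, W.~J. Hrusa, and V.~J. Mizel. The Lavrentiev gap phenomenon in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.}, 167:337--365, 2003.

\bibitem{IS} T.~Iwaniec and V.~\v Sver\'ak. On mappings with integrable dilatation. \emph{Proc. Amer. Math. Soc.}, 118:181--188, 1993.

\bibitem{KO} I.~Kangasniemi and J.~Onninen. Fibers of monotone maps of finite distortion. arXiv:2201.03995, 2022.

\bibitem{La} M.~Lavrentieff. Sur quelques probl\`emes du calcul des variations. \emph{Ann. Mat. Pura Appl.}, 4:7--28, 1927.

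\bibitem{MV} J.~Manfredi and E.~Villamor. An extension of Reshetnyak's theorem. \emph{Indiana Univ. Math. J.}, 47:1131--1145, 1998.

\bibitem{Na} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.}, 60:383--396, 1954.

\bibitem{Pa} R.~S. Palais. Extending diffeomorphisms. \emph{Proc. Amer. Math. Soc.}, 11:274--277, 1960.

\bibitem{Re} Yu.~G. Reshetnyak. Liouville's theorem on conformal mappings for minimal regularity assumptions. \emph{Siberian Math. J.}, 8:631--634, 1967.

\end{thebibliography}

\end{document}
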